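\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathrm Q}
\newcommand{\B}{\mathrm B}
\newcommand{\q}{\mathrm q}
\newcommand{\s}{\mathrm s}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
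\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\title[Cdh and Pro-cdh Descent for Hermitian $K$-Theory]{Cdh and Pro-cdh Descent for Hermitian $K$-Theory of Schemes with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that homotopy Hermitian $K$-theory satisfies equivariant cdh descent on all quasi-compact quasi-separated schemes with involution, whether or not $2$ is invertible. This extends a theorem of Carmody. We also determine which versions of Hermitian $K$-theory satisfy pro-cdh descent before $\A^1$-localization. For separated schemes of finite type over a Noetherian base, the homotopy quadratic theory and all the genuine theories do. The homotopy symmetric theory does not, even over $\mathbb F_2$ with trivial involution.
\end{abstract}

\maketitle
\tableofcontents

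\section{Introduction}

Algebraic $K$-theory does not take abstract blow-up squares to cartesian squares, and there are two remedies. The first is to force homotopy invariance. Cisinski \cite{Cis} used motivic homotopy theory to prove cdh descent for homotopy $K$-theory, and Land and Tamme \cite{LT} later gave a categorical proof valid for all quasi-compact quasi-separated (qcqs) schemes. The second remedy is to keep $K$-theory and replace the center of the blow-up by its infinitesimal neighborhoods. The resulting pro-cdh descent theorem is due to Kerz, Strunk and Tamme \cite{KST}, who used it to prove Weibel's conjecture.

Hermitian $K$-theory is naturally an invariant of schemes with involution. Building on Schlichting's work \cite{Sch}, Carmody \cite{Car} proved that its $\A^1$-localization satisfies equivariant cdh descent. His theorem concerns quasi-projective schemes over a Noetherian base of finite dimension which has an ample family of line bundles and on which $2$ is invertible. The last hypothesis is built into the method, since the equivariant six functor formalism \cite{Hoy} requires a linearly reductive group.

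The theory of Poincar\'e categories \cite{CDH1,CDH2,CDH3,CDH4} has since made the prime $2$ accessible. It provides a sequence of Hermitian $K$-theories
\[
\GW^{\q}=\GW^{\geq\infty}\to\cdots\to\GW^{\geq m+1}\to\GW^{\geq m}\to\cdots\to\GW^{\geq-\infty}=\GW^{\s},
\]
which all agree with Schlichting's when $2$ is invertible. The two ends are the homotopy quadratic and homotopy symmetric theories, and the terms in between are called genuine. For rings, $m=0$ and $m=2$ recover the classical $K$-theory of Hermitian forms and of quadratic forms \cite{HS}. Calm\`es, Harpaz and Nardin \cite{CHN} constructed a motivic spectrum from $\GW^\s$ without inverting $2$; see also \cite{KR}. Hoyois and Land \cite[Theorem 1.4]{HL} showed that $L_{\A^1}\GW^\s$ is represented by a motivic spectrum which is stable under base change. By Cisinski's argument this gives cdh descent when the involution is trivial. They leave nontrivial involutions aside \cite[Remark 1.2]{HL}.

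This paper removes the hypotheses of Carmody's theorem, and then treats pro-cdh descent for each $m$. When $2$ is invertible the second problem is close to the first, because the $L$-theory part of $\GW$ is then homotopy invariant (see \cite{KSW} and \cite[\S10]{BEM}). At the prime $2$ the answer depends on $m$, and to our knowledge it is new even for trivial involutions. Our proofs do not use motivic spectra.

\subsection{Outline}

Section \ref{sec:back} contains the definitions and the results we quote, and it reduces descent questions to affine schemes. Each $\GW^{\geq m}$ can be twisted by an equivariant line bundle and a shift. Theorems \ref{thm:pro} and \ref{thm:cdh} hold for every such twist.

Section \ref{sec:towers} associates a single Poincar\'e category to a tower of them, in such a way that a pro-statement about the tower becomes an ordinary statement. Section \ref{sec:exc} gives a criterion for $L$-theory to take a square of Poincar\'e categories to a cartesian square. In Section \ref{sec:pro} we combine the two.

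\begin{theorem}\label{thm:pro}
Let $X$ be a Noetherian scheme with involution. Assume that $m=\infty$, or that $m\in\Z$ and $X$ is separated and of finite type over a Noetherian scheme with trivial involution. Then $\GW^{\geq m}$ satisfies pro-descent for every equivariant abstract blow-up square over $X$.
\end{theorem}

We do not know whether the finite type hypothesis is needed for $m\in\Z$. Section \ref{sec:counter} shows that the range of $m$ is optimal.

\begin{theorem}\label{thm:counter}
Pro-descent fails for $\GW^\s$. It fails for the finite morphism given by
\[
\mathbb F_2[x]\oplus\mathbb F_2[x]\,x\epsilon\ \subset\ \mathbb F_2[x,\epsilon]/(\epsilon^2),
\]
with center $x=0$ and trivial involution.
\end{theorem}

Section \ref{sec:cdh} shows that the dependence on $m$ disappears after $\A^1$-localization, and proves the general form of Carmody's theorem.

\begin{theorem}\label{thm:cdh}
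The map $L_{\A^1}\GW^\q\to L_{\A^1}\GW^\s$ is an equivalence on all qcqs schemes with involution, and this presheaf satisfies equivariant cdh descent. On separated schemes it agrees with $L_{\A^1}\GW^{\geq m}$ for every $m$.
\end{theorem}

\section{Hermitian $K$-Theory of Schemes with Involution}\label{sec:back}

This section fixes the two notions of descent, recalls what we need about Poincar\'e categories, and defines $\GW^{\geq m}$.

\begin{notation}
All schemes are qcqs. A $C_2$-scheme is a scheme with an involution $\sigma$, and maps of $C_2$-schemes are equivariant. We write $\bar f=\sigma^*f$ for a function $f$. The schemes $\A^1$, $\PP^1$ and $\Delta^n$ have trivial action. Categories are $\infty$-categories, $\hom$ is the mapping spectrum, and grading is homological. Objects \emph{generate} a stable category if they do so as a thick subcategory.
\end{notation}

\subsection{The Equivariant cdh Topology}

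\begin{definition}
An \emph{abstract blow-up square} is a cartesian square of $C_2$-schemes
\begin{equation}\label{eq:abu}
\vcenter{\xymatrix{E\ar[r]\ar[d]&Y\ar[d]^p\\ Z\ar[r]^i&X}}
\end{equation}
in which $i$ is a closed immersion, $p$ is proper, both are finitely presented, and $p$ is an isomorphism over $X-Z$. A \emph{Nisnevich square} is such a cartesian square in which instead $i$ is an open immersion, and $p$ is \'etale and an isomorphism over $(X-Z)_{\mathrm{red}}$. A presheaf of spectra \emph{satisfies equivariant cdh descent} if it vanishes on $\emptyset$ and takes both kinds of square to cartesian squares.
\end{definition}

\begin{definition}
A tower of spectra is \emph{null} if each of its towers of homotopy groups is pro-zero. Given an abstract blow-up square with $X$ Noetherian and $Z=V(I)$, let $Z_n=V(I^n)$ and $E_n=Y\times_XZ_n$. For a presheaf of spectra $F$, put
\[
F\langle n\rangle=\fib\big(F(X)\to F(Y)\times_{F(E_n)}F(Z_n)\big).
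\]
We say that $F$ \emph{satisfies pro-descent} for the square if the tower $\{F\langle n\rangle\}$ is null.
\end{definition}

\subsection{Poincar\'e Categories}

A Poincar\'e category $(\mc C,\Q)$ has a duality $D$, a bilinear part $\B(P,\tilde P)=\hom(P,D\tilde P)$, and an exact linear part $\Lambda$. These fit into a fiber sequence $\B(P,P)_{hC_2}\to\Q(P)\to\Lambda(P)$ \cite[\S1]{CDH1}. We write $\KK$, $\GW$ and $\LL$ for the Karoubi-localizing versions of $K$-theory, Grothendieck--Witt theory and $L$-theory \cite{CDH4}. They are invariant under idempotent completion. We write $L$ for ordinary $L$-theory, and we use the following facts.

\begin{enumerate}
\item[(P1)] There is a natural fiber sequence $\KK_{hC_2}\to\GW\to\LL$, and $\LL$ is bordism invariant \cite[Main theorem]{CDH4}. In particular $\LL(\mc C,\Sigma\Q)\simeq\Sigma\LL(\mc C,\Q)$, and $\LL$ vanishes on categories with a Lagrangian subcategory \cite[\S\S3.2, 3.5]{CDH2}.

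\item[(P2)] For idempotent complete $\mc C$ there is a natural fiber sequence $L\to\LL\to(\tau_{<0}\KK)^{tC_2}$, and $\pi_0\GW$ is the ordinary Grothendieck--Witt group, which maps to $L_0$ \cite[Introduction]{CDH4}. The functors $L$ and $\KK$ commute with filtered colimits. So does $\LL$, because the Tate construction commutes with filtered colimits which are uniformly bounded above.

\item[(P3)] Let $\mc A\subset\mc E$ be a stable subcategory closed under duality. The Verdier quotient $\mc E/\mc A$ is Poincar\'e for the left Kan extension of $\Q$, whose linear and bilinear parts are the left Kan extensions of those of $\Q$ \cite[\S1.4]{CDH1}, \cite[\S1.1]{CDH2}. Both $\GW$ and $\LL$ take $\mc A\to\mc E\to\mc E/\mc A$ to a fiber sequence. If $H:\mc E^{op}\to\mathrm{Sp}$ is exact and $H|_{\mc A}$ is written as a filtered colimit of functors $\hom(-,C_\lambda)$, then the left Kan extension $\bar H$ sits in a cofiber sequence
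\[
\colim_\lambda\hom_{\mc E}(P,C_\lambda)\to H(P)\to\bar H(P).
\]

\item[(P4)] We have $L_j(\mc C,\Q)=L_0(\mc C,\Omega^j\Q)$. Every class in $L_0$ is represented by a Poincar\'e object, and the class is zero exactly when that object has a Lagrangian \cite[\S2.3]{CDH1}. Given a Poincar\'e object $P$, a map $T\to P$ and a nullhomotopy of the form on $T$, surgery produces a cobordant Poincar\'e object $\fib(P/T\to DT)$ \cite[\S2.4]{CDH2}.
\end{enumerate}

\begin{lemma}\label{lem:lag}
Suppose that $\Q$ vanishes on a stable subcategory $\mc N\subset\mc C$, and that $\mc N$ and $D\mc N$ generate $\mc C$. Then $\LL(\mc C,\Q)=0$.
\end{lemma}

\begin{proof}
We have $\hom(\mc N,D\mc N)=0$. So the objects $P$ which fit into a fiber sequence $N\to P\to D\tilde N$ with $N,\tilde N\in\mc N$ form a dense stable subcategory closed under duality. In it, $\mc N$ is a Lagrangian. Apply (P1).
\end{proof}

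\subsection{Poincar\'e Structures on Schemes}

Fix a $C_2$-scheme $X$, an equivariant line bundle $\mc L$ on $X$, and an integer $\nu$. Every $C_2$-scheme over $X$ is given the pullback of $\mc L$. On $\Perf(X)$ consider the symmetric bilinear functor $\B_X(P,\tilde P)=\hom(P\otimes\sigma^*\tilde P,\mc L)$. The functor $P\mapsto\B_X(P,P)^{tC_2}$ is exact, so it is represented by a quasi-coherent complex $\mc T_X$.

\begin{definition}[{\cite[Remark 2.2]{HL}}]
For $m\in\Z\cup\{\pm\infty\}$, put $\Lambda_X(P)=\hom(P,\tau_{\geq m}\mc T_X)$ and
\[
\Q^{\geq m}_X(P)=\B_X(P,P)^{hC_2}\times_{\hom(P,\mc T_X)}\Lambda_X(P).
\]
Define $\GW^{\geq m}(X)=\GW(\Perf(X),\Sigma^\nu\Q_X^{\geq m})$ and $\LL^{\geq m}(X)=\LL(\Perf(X),\Q_X^{\geq m})$. The superscripts $\q$ and $\s$ stand for $m=\infty$ and $m=-\infty$.
\end{definition}

By (P1) there is a fiber sequence
\begin{equation}\label{eq:fund}
\KK(X)_{hC_2}\to\GW^{\geq m}(X)\to\Sigma^\nu\LL^{\geq m}(X).
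\end{equation}
If $2$ is invertible then $\mc T_X=0$, and for schemes with an ample family of line bundles we recover the spectrum used in \cite{Car}; see \cite[Appendix B]{CDH2} and \cite{CDH4}.

If $X$ is affine and $P$ is a vector bundle, then $\B_X(P,P)$ is an ordinary $C_2$-module and, naturally in $P$,
\begin{equation}\label{eq:linear}
\Lambda_X(P)=\tau_{\geq m}\big(\B_X(P,P)^{tC_2}\big).
\end{equation}
A function $f$, viewed as an endomorphism of $P$, acts on $\B_X(P,P)$ by $f\bar f$. We need two more facts about affine $X$.

\begin{enumerate}
\item[(P5)] For $m\in\Z$, the map $L^\q_j(X)\to L_j^{\geq m}(X)$ is bijective for $j\leq 2m-3$ \cite[\S1.2]{CDH3}.
\item[(P6)] If the module underlying $\mc L$ is free, then $L^\q(X)$ is unchanged by dividing out an invariant nilpotent ideal \cite{Wall}; see also \cite[\S2.1]{CDH3}.
\end{enumerate}

\subsection{Reduction to Affine Schemes}

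For trivial involutions, the localization results below are proved in \cite[\S4]{CHN} and \cite[\S2]{HL}.

\begin{definition}
Let $F$ be a presheaf on the invariant quasi-compact opens of $X$, with values in a stable category. We call $F$ \emph{local} if
\begin{enumerate}
\item[(i)] $F(\emptyset)=0$ and $F$ satisfies Mayer--Vietoris for unions of two invariant opens, and
\item[(ii)] $F(W\cap(U\cup\sigma U))\to F(W\cap U\cap\sigma U)$ is an equivalence whenever $W$ is invariant and $U\subset X$ is an affine open.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
A local presheaf which vanishes on invariant affine opens is zero.
\end{lemma}

\begin{proof}
Let $V$ be invariant and quasi-affine. By prime avoidance, each orbit lies in an affine open $D(f)\subset V$, hence in $D(f\bar f)$. These opens are invariant and have affine intersections, so $F(V)=0$ by (i). Now cover $X$ by finitely many affines $U_i$. By (ii), $F$ vanishes on every invariant quasi-compact open of $U_i\cup\sigma U_i$. We conclude by (i).
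\end{proof}

\begin{lemma}\label{lem:tate}
Let $j:V\to X$ be an invariant quasi-compact open. Then $j^*\mc T_X\simeq\mc T_V$. If $X=U\cup\sigma U$ and $V=U\cap\sigma U$ for a quasi-compact open $U$, then $\mc T_X\simeq j_*\mc T_V$.
\end{lemma}

\begin{proof}
For an invariant open $\iota_W:W\to X$, the complex $\iota_{W*}\mc T_W$ represents $P\mapsto\B_W(P|_W,P|_W)^{tC_2}$. In the situation of the second claim, $X-V$ is a disjoint union of two closed sets exchanged by $\sigma$. The fiber of $\B_X(P,P)\to\B_V(P|_V,P|_V)$ is therefore an induced $C_2$-spectrum, and its Tate construction vanishes. This proves the second claim. Together with Mayer--Vietoris for $\B$, it shows that $W\mapsto\iota_{W*}\mc T_W$ is local.

For the first claim, apply Lemma \ref{lem:local} to the fiber of $j_*j^*\iota_{W*}\mc T_W\to\iota_{W\cap V*}\mc T_{W\cap V}$. By base change, this reduces us to affine $X$. By Mayer--Vietoris in $V$, we may then assume that $V=D(f)$ with $f$ invariant. The homotopy groups of $\mc T_X$ are the Tate cohomology groups of $\Gamma(X,\mc L)$, and $f$ acts on them by $f^2$. The claim follows because Tate cohomology commutes with inverting $f$.
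\end{proof}

\begin{lemma}\label{lem:Llocal}
Let $Y\to X$ be a map of $C_2$-schemes. The presheaf $W\mapsto\LL^{\geq m}(Y\times_XW)$ satisfies (i). It is local if $m=\pm\infty$ or if $X$ is separated. Moreover, $\GW^\q$ takes Nisnevich squares to cartesian squares.
\end{lemma}

\begin{proof}
Let $j:V\to Y$ be an invariant quasi-compact open with complement $T$. Up to idempotent completion, $\Perf(V)$ is the quotient $\Perf(Y)/\Perf_T(Y)$ \cite{TT}. Lemma \ref{lem:tate} gives $j^*\tau_{\geq m}\mc T_Y\simeq\tau_{\geq m}\mc T_V$, so $\Q_V^{\geq m}$ is the quotient structure of (P3). The Poincar\'e category $\Perf_T(Y)$ is unchanged when $Y$ is replaced by an invariant open neighborhood of $T$, which gives (i). For $m=\infty$ the structure is determined by the duality, so \cite[Theorem 2.6.3]{TT} allows Nisnevich neighborhoods as well. This gives the last claim.

For (ii), we may suppose that $Y=U\cup\sigma U$ and $V=U\cap\sigma U$ with $U$ quasi-compact. If $X$ is separated, then $j$ is a base change of an affine morphism, so $j_*$ is $t$-exact. Under either hypothesis, Lemma \ref{lem:tate} therefore gives $\tau_{\geq m}\mc T_Y\simeq j_*\tau_{\geq m}\mc T_V$. Thus $\Lambda_Y$ vanishes on $\Perf_T(Y)$. That category is a product of two factors exchanged by the duality, so its $\LL$-theory vanishes by Lemma \ref{lem:lag}.
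\end{proof}

\begin{corollary}\label{cor:nil}
$\LL^\q$ is invariant under nilpotent thickenings of $C_2$-schemes.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:Llocal} we may assume that the scheme is affine. A line bundle is free near any orbit, so by (i) we may assume that $\mc L$ is free. Negative $K$-groups of rings are nil-invariant, and the claim follows from (P2) and (P6).
\end{proof}

\section{Towers of Poincar\'e Categories}\label{sec:towers}

This section turns pro-statements into ordinary ones. The functor $\Phi$ below goes back to Brown \cite{Bro} and Grossman \cite{Gro}. We extend it to Poincar\'e categories and use surgery to show that it commutes with $L$-theory. For $L$-theory of products of additive categories, see \cite{Win}.

\subsection{Detecting Null Towers}

We extend every tower $\cdots\to M_2\to M_1$, including a constant one, by setting $M_0=0$. The functions $k:\N\to\N$ with $k(n)\to\infty$ form a filtered category, with an arrow $k\to k'$ when $k\geq k'$. For a tower $M$ of groups or spectra and a function $a:\N\to\N$, put
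\[
\Phi^aM=\colim_k\prod_nM_{k(n)}^{\oplus a(n)},\qquad\Phi M=\Phi^1M.
\]
Finitely many coordinates never affect this colimit. The functor $\Phi^a$ is exact and commutes with homotopy groups.

\begin{lemma}\label{lem:phi}
If $M$ is null, then $\Phi^aM=0$ for all $a$. If $\Phi M=0$, then $M$ is null.
\end{lemma}

\begin{proof}
It suffices to treat towers of abelian groups. If $M$ is pro-zero, choose a strictly increasing $\rho$ with $\rho(0)=0$ such that each $M_{\rho(i)}\to M_i$ is zero. Given $k$, let $k'(n)=\max\{i:\rho(i)\leq k(n)\}$. The transition map from $k$ to $k'$ is zero.

If $M$ is not pro-zero, there are an index $i$ and elements $g_n\in M_n$ for $n\geq i$, all with nonzero image in $M_i$. Every $k$ is eventually at least $i$, so $(g_n)$ is nonzero in $\Phi M$.
\end{proof}

Let $\Gamma=\prod_{n}\Z[x]$, and let $\m$ be the ideal generated by the nonzerodivisors $t_k=(x^{k(n)})_n$. It is the filtered union of the free modules $t_k\Gamma$, so it is flat. Also $\m^2=\m$, since $t_{\lfloor k/2\rfloor}^2$ divides $t_k$. This is the setting of almost ring theory \cite{GR}.

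\begin{definition}
A $\Gamma$-module $M$ is \emph{firm} if $\m\otimes_\Gamma M\to M$ is bijective. A spectrum with an action of $\Gamma$ on its homotopy groups is \emph{firm} if these groups are.
\end{definition}

By flatness, firm modules are closed under kernels, cokernels, extensions and filtered colimits. A firm module killed by $\m$ is zero. For a $\Z[x]$-module $M$, let $T(M)$ be the tower $\cdots\xrightarrow{x}M\xrightarrow{x}M$.

\begin{lemma}\label{lem:firm}
The $\Gamma$-module $\Phi^aT(M)$ is firm.
\end{lemma}

\begin{proof}
The inclusion $t_k\Gamma\subset t_{k'}\Gamma$ corresponds to multiplication by $t_k/t_{k'}$ on $\Gamma$. Hence
\[
\Phi^aT(M)\cong\m\otimes_\Gamma\Big(\prod_nM^{a(n)}\Big/\bigoplus_nM^{a(n)}\Big).
\]
This is firm because $\m\otimes_\Gamma\m\cong\m$.
\end{proof}

\subsection{Bounded Products}

Let $(\mc C,\Q)$ be an idempotent complete Poincar\'e category with a generator $G$ such that $\hom(G,G)$ is an ordinary ring. Then $\mc C$ is the category of perfect complexes over that ring. An object \emph{lies in degrees $[u,v]$} if it is represented by a complex of finitely generated projectives in those degrees. We say that $(\mc C,\Q,G)$ is \emph{$d$-bounded}, for $d\geq0$, if $DG$ lies in degrees $[-d,d]$ and $\Lambda(G)$ is $(-d)$-connective.

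\begin{lemma}\label{lem:surgery}
Let $(\mc C,\Q,G)$ be $d$-bounded.
\begin{enumerate}
\item Every class in $L_0$ has a representative in degrees $[-d-1,2d+1]$.
\item Let $c\geq d+1$. If a Poincar\'e object $P$ in degrees $[-c,c]$ has a Lagrangian, then it has one in degrees $[-c,c+d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=H[-l]$ with $H$ projective and $l\geq d+2$. Then $\B(T,T)$ is $(2l-d)$-connective and $\Lambda(T)$ is $(l-d)$-connective. So $\Q(T)$ is $2$-connective. Also $DT$ lies in degrees $\geq2$.

(1) Suppose that a representative $P$ has lowest term $T$ as above. The form vanishes on $T$, and surgery replaces $P$ by $\fib(P/T\to DT)$, which lies in degrees $>-l$. Repeating this, we reach degrees $\geq-d-1$. Then $P\simeq DP$ lies in degrees $\leq2d+1$.

(2) A Lagrangian $N\to P$ is a Poincar\'e object of the metabolic category of $\mc C$. This is the arrow category with quadratic functor $\fib(\Q(P)\to\Q(N))$ \cite[\S2.3]{CDH1}. Suppose that $N$ has lowest term $T=H[-l]$ with $l>c$. The composite $T\to P$ is null, so we get a map $(T\to0)\to(N\to P)$. On its source the quadratic functor has the connected value $\Omega\Q(T)$, so we can do surgery. The dual of $(T\to0)$ is $(\Omega DT\to0)$. The surgery therefore leaves the Poincar\'e object $P$ unchanged, and it replaces $N$ by $\fib(N/T\to\Omega DT)$, which lies in degrees $>-l$. Repeating this, we reach degrees $\geq-c$. Then $N\simeq\fib(P\to DN)$ lies in degrees $\leq c+d$.
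\end{proof}

\begin{definition}
A \emph{bounded tower} is a tower of triples $(\mc C_n,\Q_n,G_n)$, all $d$-bounded for the same $d$, whose transition functors are Poincar\'e and preserve the generators. Let $\Pi_k\subset\prod_n\mc C_{k(n)}$ be the full subcategory of sequences whose terms lie in a common finite range of degrees. It is closed under duality and retracts, and we give it the structure $(P_n)\mapsto\prod_n\Q_{k(n)}(P_n)$. Define the idempotent complete Poincar\'e category
\[
\Phi\mc C=\colim_k\Pi_k.
\]
\end{definition}

Filtering complexes by degree shows that $\Phi\mc C$ is generated by the objects $G^a=(G^{\oplus a(n)})_n$. We have
\begin{equation}\label{eq:homphi}
\hom(G^a,G^b)=\Phi^{ab}\{\hom(G_n,G_n)\},\qquad\Lambda(G^a)=\Phi^a\{\Lambda(G_n)\},
\end{equation}
and similarly for $\B$. The second formula holds because homotopy orbits commute with products of spectra which are uniformly bounded below.

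\begin{proposition}\label{prop:products}
For a bounded tower, the natural maps $L(\Phi\mc C)\to\Phi\{L(\mc C_n)\}$ and $\KK(\Phi\mc C)\to\Phi\{\KK(\mc C_n)\}$ are equivalences.
\end{proposition}

\begin{proof}
Both functors commute with filtered colimits, so it suffices to show that they take $\Pi_k$ to the product. The structures $\Omega^j\Q_n$ are $(d+|j|)$-bounded. Hence $L_j(\Pi_k)\to\prod_nL_j(\mc C_{k(n)})$ is surjective by Lemma \ref{lem:surgery}(1) and injective by Lemma \ref{lem:surgery}(2).

The category $\Pi_k$ consists of the bounded complexes in a product of categories of projective modules, so it has the same $K$-theory as that product. Non-connective $K$-theory of exact categories commutes with products \cite[Theorem 1.2]{KW}.
\end{proof}

\section{An Excision Criterion for $L$-Theory}\label{sec:exc}

Tamme \cite{Tam} and Land--Tamme \cite{LT} measure the failure of excision in $K$-theory by a Verdier quotient of a lax pullback; see also \cite{BKRS}. The lax pullback has no duality, so we use a category of spans instead. This is in the spirit of Ranicki's treatment of Mayer--Vietoris sequences in $L$-theory \cite[\S6]{Ran}.

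\begin{proposition}\label{prop:exc}
Consider a commutative square of Poincar\'e categories
\[
\xymatrix{\mc A\ar[r]^f\ar[d]&\mc B\ar[d]\\ \mc A'\ar[r]^{f'}&\mc B'}
\]
and write $P\mapsto P'$ for the vertical functors. Let $\mc G$ be a set of generators of $\mc B$, each equipped with a ring map $\Gamma\to\pi_0\hom(P,P)$. Assume the following.
\begin{enumerate}
\item[(a)] The images of $\mc A$ and $\mc B$ generate $\mc A'$ and $\mc B'$, respectively.
\item[(b)] For $C\in\mc A$, the map $\Q(C)\to\Q(C')\times_{\Q(f'C')}\Q(fC)$ is an equivalence.
\item[(c)] For $P,\tilde P\in\mc G$, the fibers of $\hom(P,\tilde P)\to\hom(P',\tilde P')$ and of $\Lambda(P)\to\Lambda(P')$ are firm, with $\Gamma$ acting through $P$.
\item[(d)] For $P\in\mc G$, each $t_k:P\to P$ factors as $P\xrightarrow{\alpha}fC\to P$ with $C\in\mc A$ and $\alpha'\simeq0$.
\end{enumerate}
Then $\LL$ takes the square to a cartesian square.
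\end{proposition}

\begin{proof}
Let $\mc E$ be the category of triples $(P_1,P_2,W)$ consisting of $P_1\in\mc A'$, $P_2\in\mc B$ and a span $f'P_1\leftarrow W\to P_2'$. Its quadratic functor and duality are
\[
\Q(P_1)\times_{\Q(W)}\Q(P_2)\qquad\text{and}\qquad(DP_1,\ DP_2,\ f'DP_1\times_{DW}DP_2').
\]
Thus $\mc E$ is the pullback of the Poincar\'e category of spans in $\mc B'$ along $\mc A'\times\mc B\to\mc B'\times\mc B'$. The projection from spans to $\mc B'\times\mc B'$ is a split Poincar\'e--Verdier projection. By bordism invariance, the inclusion of the constant spans is an $\LL$-equivalence \cite[\S\S2.5, 3.5]{CDH2}. Therefore
\[
\LL(\mc E)\simeq\LL(\mc A')\times_{\LL(\mc B')}\LL(\mc B).
\]
By (b), the Poincar\'e functor $i:\mc A\to\mc E$ given by $C\mapsto(C',fC,f'C')$ preserves $\Q$. It then preserves $\B$, so it is fully faithful. By (P3), it remains to prove that $\LL(\mc E/\mc A)=0$.

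Define $y:\mc B\to\mc E$ by $yP=(0,P,P')$, with span $0\leftarrow P'=P'$. It is right adjoint to the projection $\mc E\to\mc B$, and $DyP=(0,DP,0)$. Directly from the definitions,
\begin{align*}
\hom(yP,iC)&=\fib\big(\hom(P,fC)\to\hom(P',f'C')\big),\\
\B(yP,y\tilde P)&=\fib\big(\hom(P,D\tilde P)\to\hom(P',D\tilde P')\big),\\
\Lambda(yP)&=\fib\big(\Lambda(P)\to\Lambda(P')\big).
\end{align*}
Fix $P\in\mc G$. The first condition in (c) passes to cofibers and retracts in $\tilde P$, so it holds for every $\tilde P\in\mc B$. Hence all three spectra are firm. Let $H$ be $\Lambda$ or $\B(-,y\tilde P)$. The cofiber sequence in (P3) now shows that $\bar H(yP)$ is firm.

On the other hand, take a factorization as in (d). By the first formula, $\alpha$ lifts to a map $yP\to iC$. By adjunction, $fC\to P$ lifts to a map $iC\to yP$, and the composite is $y(t_k)$. So $t_k$ acts by zero on $yP$ in $\mc E/\mc A$. Thus $\bar H(yP)$ is also killed by $\m$, and it vanishes. By exactness, the linear and bilinear parts of the quotient structure vanish on the stable subcategory $\mc N\subset\mc E/\mc A$ spanned by $y(\mc B)$. Hence the quotient structure itself vanishes on $\mc N$.

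Finally, consider the thick subcategory of $\mc E$ generated by $i(\mc A)$, $y(\mc B)$ and $Dy(\mc B)$. It contains all $(0,P_2,0)$. We use the cofiber sequences
\[
(P_1,0,0)\oplus(0,P_2,0)\to(P_1,P_2,W)\to(0,0,W).
\]
Applied to $yP$, they show that it contains $(0,0,P')$, and so all $(0,0,W)$ by (a). Applied to $iC$, they show that it contains $(C',0,0)$, and so all $(P_1,0,0)$ by (a). It is therefore all of $\mc E$. So $\mc N$ and $D\mc N$ generate $\mc E/\mc A$, and Lemma \ref{lem:lag} applies.
\end{proof}

\section{Pro-cdh Descent for Hermitian $K$-Theory}\label{sec:pro}

The goal of this section is Theorem \ref{thm:pro}. We first treat two elementary kinds of modification. We then reach the general case by flattening, as in \cite{KST}, although we do not need derived blow-ups. Throughout this section $m>-\infty$.

\subsection{Two Lemmas}

\begin{lemma}\label{lem:K}
For an abstract blow-up square of Noetherian schemes, the tower $\{\KK\langle n\rangle\}$ is null and uniformly bounded below.
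\end{lemma}

\begin{proof}
It is null by \cite[Theorem A]{KST}. The relative $K$-theory of a nilpotent thickening of affine schemes is connective. By Zariski descent, the fibers of $\KK(Z_n)\to\KK(Z_1)$ and $\KK(E_n)\to\KK(E_1)$ are bounded below independently of $n$. So for $j$ below a fixed bound, the tower $\{\pi_j\KK\langle n\rangle\}$ is constant. Being pro-zero, it is zero.
\end{proof}

\begin{lemma}\label{lem:coh}
Let $R$ be a Noetherian ring, $x\in R$, and $M$ a finitely generated $R[C_2]$-module. Let $\Theta$ be the identity functor or $\tau_{\geq m}(-)^{tC_2}$. The maps $x^n:M\to M$ induce a map
\[
\Theta(T(M))\to\{\fib(\Theta(M)\to\Theta(M/x^nM))\}
\]
which is an isomorphism on homotopy pro-groups.
\end{lemma}

\begin{proof}
A finitely generated module $V$ has bounded $x$-power torsion, so $T(V)\to V$ is a monomorphism of pro-modules. Thus $0\to T(M)\to M\to\{M/x^nM\}\to0$ is exact, which is the first case. The Tate cohomology groups $\hat H^j(M)$ are also finitely generated. The long exact sequence therefore breaks into short exact sequences of pro-modules
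\[
0\to T(\hat H^j(M))\to\hat H^j(M)\to\{\hat H^j(M/x^nM)\}\to0.
\]
Truncation retains those with $-j\geq m$ and discards the others, which gives the second case.
\end{proof}

\subsection{Elementary Modifications}

\begin{proposition}\label{prop:elem}
Let $X=\Spec A$, where $R=A^{C_2}$ is Noetherian and $A$ is finite over $R$. Let $x\in R$, and let $p:Y\to X$ be an isomorphism over $D(x)$. Suppose that $p$ is finite, or that $Y$ is an invariant closed subscheme of $\PP^1_X$. Then $\LL^{\geq m}$ satisfies pro-descent for $p$ with center $V(x)$.
\end{proposition}

\begin{proof}
Write $X_n$ and $Y_n$ for the zero loci of $x^n$.

\emph{Step 1: four bounded towers.} On $X$ and $X_n$ take $G=\OO$. On $Y$ and $Y_n$ take $G=\OO$ in the finite case, and $G=\OO\oplus\OO(1)$ in the second case (compare \cite{VdB}). The latter is a generator because it is the restriction of a generator of $\Perf(\PP^1_X)$. Since $H^1$ is right exact on $\PP^1_X$, we have $H^1(\OO(j))=0$ for $j\geq-1$ on every closed subscheme. So $\hom(G,G)$ is an ordinary ring.

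The sequence $0\to\OO(-1)\to\OO^2\to\OO(1)\to0$ shows that $DG$ lies in degrees $[-1,0]$. By \eqref{eq:linear} and the standard cover, $\Lambda(G)$ is $(m-1)$-connective. We thus have four bounded towers, two of them constant, and we put
\[
\mc A=\Phi\Perf(X),\quad\mc B=\Phi\Perf(Y),\quad\mc A'=\Phi\{\Perf(X_n)\},\quad\mc B'=\Phi\{\Perf(Y_n)\}.
\]

\emph{Step 2: a coherent computation.} For vector bundles $P,\tilde P$ on $Y$, let $h(Y)$ be $\hom_Y(P,\tilde P)$ or $\Lambda_Y(P)$, and define $h(Y_n)$ by restriction. There is a finite invariant map from $Y$ to $\Spec R$ or $\PP^1_R$. Pull back the standard affine cover along it. By Lemma \ref{lem:tate} and \eqref{eq:linear}, $h(Y)$ is the finite \v Cech limit of the spectra $\Theta(\mc M(U))$. Here $\mc M$ is a coherent sheaf with $C_2$-action on $\Spec R$ or $\PP^1_R$; the action is trivial in the case of $\hom$. The spectrum $h(Y_n)$ is obtained in the same way from $\mc M/x^n\mc M$. By Lemma \ref{lem:coh},
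\begin{equation}\label{eq:T}
\{\pi_j\fib(h(Y)\to h(Y_n))\}\cong T(\pi_jh(Y))
\end{equation}
as pro-groups. This is natural in $P$, and compatible with the same statement for $X$.

The Tate cohomology sheaves of $\mc M$ are coherent, so $\pi_jh(Y)$ is a finitely generated $R$-module. If $P$ and $\tilde P$ come from $X$, then $h(X)\to h(Y)$ becomes an equivalence after inverting $x$. Each homotopy group of its fiber is then killed by a power of $x$. By \eqref{eq:T}, the tower $\{h\langle n\rangle\}$ is null.

\emph{Step 3: the hypotheses of Proposition \ref{prop:exc}.} Let $\mc G$ be the set of all $G^a$, with $\Gamma$ acting coordinatewise. Condition (a) is clear.

The total fiber in (b) is a quadratic functor on $\mc A$. Its linear and bilinear parts vanish on the generators by Step 2, \eqref{eq:homphi} and Lemma \ref{lem:phi}. So it is zero.

By \eqref{eq:homphi} and \eqref{eq:T}, the homotopy groups in (c) are $\Phi^{ab}T(\pi_j\hom_Y(G,G))$ and $\Phi^aT(\pi_j\Lambda_Y(G))$. The first is firm by Lemma \ref{lem:firm}. On $\pi_j\Lambda_Y(G)$, the endomorphism $x$ of $G$ acts as multiplication by $x^2$. The tower $T$ formed with this action is the subtower of even terms in the given one. The two are pro-isomorphic, so Lemma \ref{lem:firm} applies again.

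For (d), note that $Y[1/x]$ is affine, so that $G$ is a retract of some $\OO^e$ there. Clearing denominators gives maps $\alpha_0:G\to\OO_Y^e$ and $\beta_0:\OO_Y^e\to G$ with $\beta_0\alpha_0=x^N$. Since $k(n)\geq N$ for almost all $n$, the map $t_k:G^a\to G^a$ factors through
\[
\alpha=(x^{k(n)-N}\alpha_0)_n:G^a\to f(\OO^{ea}).
\]
The image of $\alpha$ in $\mc B'$ vanishes at the index $\max(k-N,0)$. This proves (d). So $\LL$ takes the square of Step 1 to a cartesian square.

\emph{Step 4: returning to towers.} Consider the natural map from the total fiber of $\LL$ on that square to $\Phi\{\LL^{\geq m}\langle n\rangle\}$. We show that it is an equivalence, using the fiber sequence (P2). For $L$, the corresponding map is an equivalence by Proposition \ref{prop:products}. By the same proposition, the map on third terms is
\[
(\Phi M)^{tC_2}\to\Phi\{M_n^{tC_2}\},\qquad\text{where }M_n=(\tau_{<0}\KK)\langle n\rangle.
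\]
The spectra $M_n$ are uniformly bounded above. They are uniformly bounded below by Lemma \ref{lem:K}, since $(\tau_{\geq0}\KK)\langle n\rangle$ is $(-2)$-connective. A finite Postnikov induction reduces us to a tower of $C_2$-modules. The exact functor $\Phi$ commutes with their Tate cohomology, so the map is an equivalence.

Hence $\Phi\{\LL^{\geq m}\langle n\rangle\}=0$, and we conclude by Lemma \ref{lem:phi}.
\end{proof}

\subsection{Arbitrary Abstract Blow-ups}

\begin{proposition}\label{prop:Lpro}
Let $X$ be separated and of finite type over a Noetherian scheme $S$ with trivial involution. Then $\LL^{\geq m}$ satisfies pro-descent for every abstract blow-up square over $X$.
\end{proposition}

\begin{proof}
By Mayer--Vietoris we may assume that $S$ is affine. Let $I$ be the ideal of $Z$. For a separated $C_2$-scheme $W$ of finite type over $X$, put
\[
F_I(W)=\Phi\big\{\fib\big(\LL^{\geq m}(W)\to\LL^{\geq m}(V(I^n\OO_W))\big)\big\}.
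\]
Call $W'\to W$ \emph{good} if $F_I(W)\to F_I(W')$ is an equivalence. By Lemma \ref{lem:phi}, we must show that $p$ is good.

Goodness depends only on the radical of $I$, and it has the two out of six property. By Lemmas \ref{lem:local} and \ref{lem:Llocal}, it can be checked over the invariant affine opens of $W$. For such an open $\Spec A$, Noether's finiteness theorem says that $A^{C_2}$ is Noetherian and $A$ is finite over it. So Proposition \ref{prop:elem} is available there.

In particular we may assume that $X$ is affine. Since $f^2=(f+\bar f)f-f\bar f$, we may also assume that $I$ is generated by invariant functions. In Steps 1--3 we suppose that $I=(x)$ for a single invariant function $x$.

\emph{Step 1.} Let $J=(g_0,\dots,g_l)$ for invariant functions $g_i$ on $W$, with $g_0$ invertible on $W[1/x]$. We claim that $\Bl_JW\to W$ is good. For $l\leq1$ the blow-up is a closed subscheme of $\PP^1_W$, and Proposition \ref{prop:elem} applies. For $l\geq2$, let $J_1=(g_0,g_1)$ and consider
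\[
\xymatrix{\Bl_{JJ_1}W\ar[r]\ar[d]&\Bl_JW\ar[d]\\ \Bl_{J_1}W\ar[r]&W.}
\]
The horizontal maps are blow-ups of $J_1$, so they are good. The scheme $\Bl_{J_1}W$ is covered by two invariant opens on which $J=(g,g_2,\dots,g_l)$, where $g\in\{g_0,g_1\}$ divides $g_0$. The left map is therefore good by induction and Mayer--Vietoris. So the right map is good.

\emph{Step 2.} Let $J$ be any invariant ideal on $W$ which contains a power $x^N$. We claim that $W'=\Bl_JW\to W$ is good. We may assume that $W$ is affine. Choose generators $f_0=x^N,f_1,\dots,f_l$ of $J$. Let $J_0$ be generated by the invariant functions $f\bar f$, where $f$ runs through the $f_i$ and the $f_i+f_j$.

Let $w\in W'$. Some $f_i$ generates the invertible ideal $J\OO_{W'}$ at $w$, and some $f_j$ generates it at $\sigma w$. One of $f_i$, $f_j$ and $f_i+f_j$ then generates it at both points. Hence $J_0\OO_{W'}=J^2\OO_{W'}$, and we obtain an equivariant proper map $W'\to\Bl_{J_0}W$. It pulls $\OO(1)$ back to the ample bundle $\OO(2)$, so it is finite. It is an isomorphism where $x$ is invertible, so it is good by Proposition \ref{prop:elem}. Finally, $\Bl_{J_0}W\to W$ is good by Step 1.

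\emph{Step 3.} By Raynaud--Gruson flattening \cite[Tag 081T]{Stacks}, there is an ideal $J$ with $V(J)\subset V(x)$ such that $X'=\Bl_JX\to X$ factors through $Y$. Replace $J$ by $xJ\bar J$. Now $J$ is invariant and $D(x)$ is schematically dense in $X'$. Since $p$ is separated, the map $X'\to Y$ is equivariant. In the sequence
\[
\Bl_{J\OO_Y}Y\to X'\to Y\to X,
\]
both composites of two consecutive maps are blow-ups, and they are good by Step 2. So $p$ is good.

\emph{Step 4.} Now let $I=(x_1,\dots,x_r)$ with the $x_i$ invariant. We argue by induction on $r$, the case $r=0$ being trivial. Write $I=(x)+I'$. For a closed $C_2$-subscheme $T\subset X$, let $\delta(T)$ be the fiber of $\LL^{\geq m}(T)\to\LL^{\geq m}(Y\times_XT)$. Since $p$ is an isomorphism over $D(x)$, Step 3 gives
\[
\pi_j\delta(X)\cong\{\pi_j\delta(V(x^n))\}_n.
\]
For each $n$, the inductive hypothesis applied to $V(x^n)$ gives
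\[
\pi_j\delta(V(x^n))\cong\{\pi_j\delta(V((x^n)+I'^{\,l}))\}_l.
\]
So $\pi_j\delta(X)$ is isomorphic to the doubly indexed pro-group. The ideals $(x^n)+I'^{\,l}$ are cofinal with the powers of $I$, which finishes the proof.
\end{proof}

\begin{corollary}\label{cor:Lq}
$\LL^\q$ takes every abstract blow-up square of qcqs $C_2$-schemes to a cartesian square.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:Llocal} we may assume that $X=\Spec A$. Write $A$ as the filtered union of its invariant finitely generated subrings. The square, its involutions and $\mc L$ are finitely presented, so they descend to an abstract blow-up square and an equivariant line bundle over one of these subrings. The functor $\Perf$ takes the resulting limits of schemes to filtered colimits \cite[\S3.20]{TT}. So does $\LL^\q$, by (P2) and because $\Q^\q$ is determined by the duality.

We may therefore assume that $A$ is of finite type over $\Z$. Then $\{\LL^\q\langle n\rangle\}$ is null by Proposition \ref{prop:Lpro} and constant by Corollary \ref{cor:nil}. So it is zero.
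\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pro}]
By \eqref{eq:fund} there are fiber sequences
\[
\KK\langle n\rangle_{hC_2}\to\GW^{\geq m}\langle n\rangle\to\Sigma^\nu\LL^{\geq m}\langle n\rangle.
\]
By Lemma \ref{lem:K}, a given homotopy group of the first term is built from a fixed finite set of towers $H_i(C_2;\pi_j\KK\langle n\rangle)$, each of which is pro-zero. So the first tower is null. The third is null by Proposition \ref{prop:Lpro} if $m\in\Z$, and by Corollary \ref{cor:Lq} if $m=\infty$.
\end{proof}

\section{A Counterexample for Homotopy Symmetric Forms}\label{sec:counter}

For $m=-\infty$ the linear part is not bounded below, and Lemma \ref{lem:surgery} is unavailable. We now show that pro-descent really fails. The invariant we use is the self-pairing of an algebraic Wu class, and it is modeled on Weiss's theory of chain bundles \cite{Wei}.

Let $S=\mathbb F_2[x]$, $\tilde A=S[\epsilon]/(\epsilon^2)$ and $A=S\oplus Sx\epsilon$. The involutions are trivial, $\mc L=\OO$ and $\nu=0$. Fix an integer $a\geq1$.

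\subsection{An Invariant}

We have $\pi_{-a}\mc T_S=\pi_0\Lambda_S(S[-a])=\hat H^{2a}(C_2;S)=S$, and $f\in S$ acts on this module by $f^2$. The map $\ell(f^2+xg^2)=f$ is an $S$-linear map $\pi_{-a}\mc T_S\to S$. Since $S$ is a principal ideal domain, $\mc T_S$ is the sum of its shifted homotopy modules. So $\ell$ is induced by a map of $S$-modules $\lambda:\mc T_S\to S[-a]$.

Let $R$ be $A$ or $\tilde A$, with its augmentation $R\to S$, and let $P$ be a Poincar\'e object for $\Q^\s_R$. The image of its form in $\Lambda_S(P\otimes_RS)$ is a map $P\otimes_RS\to\mc T_S$. Composing with $\lambda$ gives an $R$-linear map $v:P\to S[-a]$. The equivalence $P\simeq DP$ gives a copairing $c:R\to P\otimes_RP$. Define
\[
w(P)=(v\otimes v)\circ c\ \in\ \pi_0\big(S[-a]\otimes_RS[-a]\big)=\Tor_{2a}^R(S,S),
\]
where the tensor products are derived.

\begin{lemma}\label{lem:w}
This defines a homomorphism $w:L_0^\s(R)\to\Tor^R_{2a}(S,S)$. We have $\Tor_{2a}^{\tilde A}(S,S)\cong S$, and $w$ takes the image of $L_0^\s(A)\to L_0^\s(\tilde A)$ into $x^{2a}S$.
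\end{lemma}

\begin{proof}
Clearly $w$ is additive for orthogonal sums. Let $N\to P$ be a Lagrangian. Then $v$ vanishes on $N$, so it factors through $P/N\simeq DN$. The image of $c$ in $DN\otimes_RDN$ is the restriction of the bilinear form to $N$, which is zero. Hence $w(P)=0$, and $w$ is defined on $L_0^\s$.

The module $S$ has free resolutions of rank one in each degree, with differential $x\epsilon$ over $A$ and $\epsilon$ over $\tilde A$. The comparison map is multiplication by $x^j$ in degree $j$. Since $w$ is compatible with $A\to\tilde A$, the remaining claims follow.
\end{proof}

\subsection{A Family of Forms}

Let $C$ be the complex of free $\tilde A$-modules with basis $e_{-a},\dots,e_a$, where $e_i$ has degree $i$ and $de_i=\epsilon e_{i-1}$ for $i>-a$. In characteristic $2$, a point of $\Omega^\infty\Q^\s(C)$ is given by a sequence of bilinear forms $\phi_j$, $j\geq0$, on $C$. The form $\phi_j$ is supported in total degree $-j$, and the forms satisfy
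\[
\phi_j\circ d=\phi_{j-1}+\phi_{j-1}^t,
\]
where $\phi_{-1}=0$ and $t$ denotes the transpose. For $u\in S$ put
\[
\phi_0(e_i,e_{-i})=1,\qquad\phi_{2a-1}(e_{-a+1},e_{-a})=u\epsilon,\qquad\phi_{2a}(e_{-a},e_{-a})=u,
\]
and let all other values on basis elements be zero.

The forms $\phi_0$ and $\phi_{2a}$ are symmetric. We have $\phi_0\circ d=0$ because $2\epsilon=0$, and $\phi_{2a-1}\circ d=0$ because $\epsilon^2=0$. Both $\phi_{2a}\circ d$ and $\phi_{2a-1}+\phi^t_{2a-1}$ take the value $u\epsilon$ on $(e_{-a+1},e_{-a})$ and on $(e_{-a},e_{-a+1})$. So the equations hold. Since $\phi_0$ is perfect, we obtain a Poincar\'e object $C_u$.

\begin{lemma}\label{lem:wC}
We have $w(C_u)=\ell(u)^2$.
\end{lemma}

\begin{proof}
The complex $C\otimes_{\tilde A}S$ has zero differential, so a map from it to $S[-a]$ is determined by its restriction to $Se_{-a}$. On this summand the form has class $u\in\hat H^{2a}(C_2;S)$. Thus $v=\ell(u)\pi$, where $\pi:C\to S[-a]$ sends $e_{-a}$ to $1$.

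The copairing is $\sum_ie_i\otimes e_{-i}$, and $1\otimes\pi$ sends it to $e_a\otimes1$. The complex $C$ is an initial segment of the free resolution of $S[-a]$, and $\pi$ is the restriction of the augmentation. So $e_a\otimes1$ represents the generator of $\Tor_{2a}^{\tilde A}(S,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The map $\Spec\tilde A\to\Spec A$ is finite and is an isomorphism over $D(x)$. Suppose that pro-descent holds. Then $\pi_{-1}\GW^\s\langle n\rangle\to\pi_{-1}\GW^\s\langle1\rangle$ is zero for some $n$. By the long exact sequences, every element of the kernel of
\[
\pi_0\GW^\s(\tilde A)\to\pi_0\GW^\s(\tilde A/x^n)
\]
then comes from $\pi_0\GW^\s(A)$.

Choose $a>n$ and $u=x^{2n}$, and let $\xi=[C_u]-[C_0]$. The two forms agree modulo $x^n$, so $\xi$ lies in this kernel. But $w(\xi)=x^{2n}\notin x^{2a}S$ by Lemma \ref{lem:wC}. This contradicts Lemma \ref{lem:w}.
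\end{proof}

\section{cdh Descent for Homotopy Hermitian $K$-Theory}\label{sec:cdh}

Recall that $L_{\A^1}F(X)=|F(X\times\Delta^\bullet)|$. Corollary \ref{cor:Lq} gives descent for the quadratic theory, and it remains to compare the other theories with it. For trivial involutions, the projective line formula below and the comparison of the $\A^1$-localizations of the genuine and symmetric theories are due to \cite{CHN} and \cite{HL}.

\begin{lemma}\label{lem:P1}
For affine $X$ and $m>-\infty$ there is a fiber sequence, natural in $X$ and $m$,
\[
\LL^{\geq m}(X)\to\LL^{\geq m}(\PP^1_X)\to\Omega\LL^{\geq m}(X).
\]
\end{lemma}

\begin{proof}
For $P\in\Perf(X)$, write $P(i)$ for its twisted pullback to $\PP^1_X$. Pullback gives a natural map $\Q_X(P)\to\Q_{\PP^1_X}(P(0))$. Let $t$ be the coordinate on $\PP^1$. Multiplication by $t^{-1}$ over $\mathbb G_m$, followed by the Mayer--Vietoris boundary, gives a natural map $\Omega\Q_X(P)\to\Q_{\PP^1_X}(P(1))$.

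To see that both maps are equivalences, it suffices to check linear and bilinear parts on vector bundles. With $M=\B_X(P,\tilde P)$, the \v Cech diagram for $\B(P(i),\tilde P(i))$ is
\[
M[t]\to M[t^{\pm1}]\leftarrow t^{-2i}M[t^{-1}].
\]
For $\tilde P=P$, applying $\tau_{\geq m}(-)^{tC_2}$ gives the diagram for $\Lambda(P(i))$. Both diagrams split as sums over the monomials in $t$. For $i=0$ only the monomial $1$ contributes to the limit. For $i=1$ only $t^{-1}$ contributes, and it does so with a loop. This proves the claim.

The objects $P(0)$ and $P(1)$ generate $\Perf(\PP^1_X)$, and $\hom(P(1),\tilde P(0))=0$. By (P3), the functor $P\mapsto P(1)$ therefore identifies $(\Perf(X),\Omega\Q_X)$ with the quotient of $\Perf(\PP^1_X)$ by $\Perf(X)$. Now apply $\LL$.
\end{proof}

\begin{proposition}\label{prop:indep}
If $X$ is separated or $m=-\infty$, then $L_{\A^1}\GW^\q(X)\to L_{\A^1}\GW^{\geq m}(X)$ is an equivalence.
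\end{proposition}

\begin{proof}
Let $N$ be the $\A^1$-localization of the cofiber of $\LL^\q\to\LL^{\geq m}$. By \eqref{eq:fund}, we must show that $N(X)=0$. By Lemmas \ref{lem:local} and \ref{lem:Llocal} we may assume that $X$ is affine. Since $\Q^\s=\colim_{m\to-\infty}\Q^{\geq m}$, we may also assume that $m\in\Z$.

By (P2), the cofiber of $\LL^\q\to\LL^{\geq m}$ is the cofiber of $L^\q\to L^{\geq m}$. By (P5), $N$ is therefore $(2m-2)$-connective on all affine $C_2$-schemes over $X$.

Suppose that $N$ is $c$-connective on all of them, and let $W$ be one. The complement $J$ of the diagonal in $\PP^1\times\PP^1$ is affine. It is an $\A^1$-bundle over $\PP^1$ which is trivial on the two standard charts. Since $N$ is $\A^1$-invariant and satisfies Mayer--Vietoris, $N(W\times\PP^1)\simeq N(W\times J)$ is $c$-connective. Lemma \ref{lem:P1} gives a cofiber sequence
\[
N(W)\to N(W\times\PP^1)\to\Omega N(W).
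\]
So $\Omega N(W)$ is $c$-connective, and $N(W)$ is $(c+1)$-connective. By induction, $N(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cdh}]
By Proposition \ref{prop:indep}, it suffices to prove descent for $L_{\A^1}\GW^\q$. Products with $\Delta^n$ preserve both kinds of square, and geometric realization of spectra preserves cartesian squares. So Nisnevich squares are handled by Lemma \ref{lem:Llocal}.

Homotopy orbits commute with realization, so \eqref{eq:fund} gives a fiber sequence
\[
KH_{hC_2}\to L_{\A^1}\GW^\q\to\Sigma^\nu L_{\A^1}\LL^\q,
\]
where $KH=L_{\A^1}\KK$. The first term takes abstract blow-up squares to cartesian squares because $KH$ does so on all qcqs schemes \cite[Theorem E and Corollary A.5]{LT}. The third term does so by Corollary \ref{cor:Lq}. Hence the middle term does too.
\end{proof}

\end{document}
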